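\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Erf}{\operatorname{Erf}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\arcsinh}{\operatorname{arcsinh}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Convergent heat trace expansions and zero modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an expansion of the heat trace of a non-negative one-dimensional Schr\"odinger operator with a zero mode that converges geometrically and uniformly on the whole range $0\le\beta<\infty$ of the inverse temperature. A companion series converges geometrically to the one-loop mass shift of any scalar kink joining vacua of equal non-zero mass. The terms, the rates and explicit error bounds are all obtained from the zero mode, with no other spectral information. We also prove that the modified Gilkey--DeWitt series for the mass shift converges if and only if the fluctuation operator is reflectionless. It therefore diverges in every polynomial model beyond $\phi^4$, and in the $\sinh^4\phi$ model, where the new series has rate $1/17$. Convergent expansions are also given for kinks with several components and zero modes.
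\end{abstract}

\section{Introduction}

The short time expansion of the heat kernel, developed by DeWitt in field theory and by Seeley and Gilkey in geometry, expresses spectral quantities through local invariants of a differential operator \cite{DeWitt,Gilkey,Vassilevich}. It settles the questions that depend only on the ultraviolet part of the spectrum, such as divergences and anomalies. Finite one-loop energies are harder, because they involve the heat trace at every value of the inverse temperature $\beta$.

The one-loop kink mass shift of Dashen, Hasslacher and Neveu \cite{DHN} is a basic example. It has a closed form when the fluctuation operator is reflectionless \cite{CCG}. In general it is an integral of the logarithm of a Jost function \cite{Bordag,GQW}, which is found numerically model by model; see \cite{Takyi,Mulyanto} for recent cases. Alonso Izquierdo and Mateos Guilarte obtained a model independent series by modifying the Gilkey--DeWitt (GDW) expansion so that each partial sum has the large $\beta$ limit required by the translational zero mode \cite{AG12,AG13}. The method was later extended to several fields \cite{AG14} and to vortices \cite{AGT}. These series are asymptotic. They are truncated without an error bound, and the precision that they can reach is not controlled.

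Here we determine when the modified GDW series converges, and we replace it by series that always do. Section 2 deals with the heat trace. The modified expansion converges uniformly only in the reflectionless case (Result 1), while an expansion based on deforming the zero mode converges uniformly and geometrically in every case (Result 2). Section 3 proves the corresponding statements for the mass shift (Results 3 and 4), treats several fields (Result 5), and returns to the $\sinh^4\phi$ model of \cite{AG13}. The price of convergence is that the coefficients are iterated integrals rather than integrals of local densities.

Several ingredients come from earlier work. The divergence proof rests on the trace identities of Zakharov and Faddeev \cite{ZF}; a related theorem of Iliev characterizes the heat expansions that terminate \cite{Iliev}. It was remarked in \cite{AG12} that the modified GDW method resembles an expansion around the sine-Gordon operator, and we take this remark literally. The sector argument of Section 2.2 is adapted from the theory of composite conductors \cite{GP}, and the rate in Result 4 has the form found there by Eyre and Milton \cite{EM,MSM}, with the squared zero mode in the role of the conductivity. Conformal re-expansion and Euler summation are classical. What has to be supplied here is control of the renormalized traces, uniformly from the infrared to the ultraviolet.

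\section{The convergent heat trace expansion}

\subsection{The modified GDW expansion and reflection}

Consider on the real line the operators
\begin{equation}
K_0=-\frac{d^2}{dx^2}+v^2,\qquad K=K_0+V(x),\qquad v>0 .
\label{K}
\end{equation}
We call $K$ \emph{admissible} if $V$ is real, continuous and exponentially decaying, $K\ge0$, and $0$ is an eigenvalue. The zero mode $f$ is then the ground state, and we take $f>0$. We write $\langle F\rangle=\int_{\mathbb R}F\,dx$. The subtracted heat trace
\[
\Theta(\beta)=\Tr\big(e^{-\beta K}-e^{-\beta K_0}\big)
\]
tends to $0$ as $\beta\to0$ and to $1$ as $\beta\to\infty$.

We recall some facts of scattering theory \cite{DT,Yafaev}. For $\mu\notin(-\infty,0]$ let $\kappa=\sqrt{\mu+v^2}$, $\re\kappa>0$. The Jost solutions of $(K+\mu)u=0$ are fixed by $u_\pm\sim e^{\mp\kappa x}$ as $x\to\pm\infty$, and the product $u_-u_+$ is bounded. The determinant of $K+\mu$ relative to $K_0+\mu$ is
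\begin{equation}
a(\mu)=\frac{u_-'u_+-u_-u_+'}{2\kappa}=\lim_{x\to+\infty}e^{-\kappa x}u_-(x),
\label{a}
\end{equation}
and $a=1+O(1/|\kappa|)$ for large $\kappa$. The diagonal of the Green function is $g=u_-u_+/(2\kappa a)$, and
\begin{equation}
\delta\log a=\langle g\,\delta V\rangle,\qquad
\log a(\mu)=-\int_0^\infty\frac{d\beta}{\beta}\,e^{-\beta\mu}\,\Theta(\beta)\quad(\re\mu>0).
\label{laplace}
\end{equation}
Let $v^2-\kappa_j^2$ be the eigenvalues of $K$, with $v=\kappa_0>\kappa_1>\dots>\kappa_\ell>0$, and let $R(k)$ be the reflection coefficient. Then
\begin{equation}
\log a=\sum_{j=0}^{\ell}\log\frac{\kappa-\kappa_j}{\kappa+\kappa_j}
+\frac{\kappa}{\pi}\int_{\mathbb R}\frac{\eta(k)\,dk}{k^2+\kappa^2},\qquad
\eta=-\tfrac12\log\big(1-|R|^2\big)\ge0 .
\label{disp}
\end{equation}
Since $V$ decays exponentially, $R$ is real analytic for $k\neq0$. Hence either $\eta\equiv0$, and $K$ is \emph{reflectionless}, or $\eta>0$ almost everywhere.

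In the rest of this subsection $V$ is also a Schwartz function, so that all the moments of $\eta$ are finite. The modified GDW expansion of \cite{AG12,AG13} is
\begin{equation}
\Theta(\beta)\sim\Erf(v\sqrt\beta)+\frac{e^{-\beta v^2}}{\sqrt{4\pi}}\sum_{n\ge1}c_n\,\beta^{n-\frac12},\qquad\beta\to0 .
\label{gdw}
\end{equation}
This relation determines the $c_n$.\footnote{They are the standard Seeley coefficients minus $2^{n+1}v^{2n-1}/(2n-1)!!$, as the recurrence of \cite{AG13} also gives. In particular $c_2=\frac12\langle V^2\rangle-\frac83v^3$. The closed form printed for $c_2$ in \cite{AG13} differs from this and is not used here.}
Under the transform (\ref{laplace}) the error function produces the term $j=0$ of (\ref{disp}). By Watson's lemma the remaining terms have the large $\kappa$ expansion $-(4\pi)^{-1/2}\sum c_n\Gamma(n-\frac12)\kappa^{1-2n}$. Expanding (\ref{disp}) in powers of $1/\kappa$, as in \cite{ZF}, and comparing coefficients we find
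\begin{equation}
\begin{split}
c_n&=\frac{\sqrt{4\pi}\,v^{2n-1}}{\Gamma(n-\frac12)}\,m_n,\\
m_n&=\frac{2}{2n-1}\sum_{j=1}^{\ell}\Big(\frac{\kappa_j}{v}\Big)^{2n-1}
+\frac{(-1)^n}{\pi v}\int_{\mathbb R}\Big(\frac kv\Big)^{2n-2}\eta(k)\,dk .
\end{split}
\label{mn}
\end{equation}
By Stirling's formula, the maximum over $\beta$ of the modulus of the $n$-th term of (\ref{gdw}) is asymptotic to $|m_n|\sqrt{n/2\pi}$.

If $\eta\equiv0$, then $m_n$ decreases geometrically and the series converges uniformly. By the Taylor series of $e^{y^2}\Erf y$, the right side of (\ref{gdw}) sums to
\begin{equation}
\sum_{j=0}^\ell e^{-\beta(v^2-\kappa_j^2)}\Erf(\kappa_j\sqrt\beta).
\label{refl}
\end{equation}
This is $\Theta(\beta)$, because both functions have the same transform (\ref{laplace}). If $\eta\not\equiv0$, then $\eta$ has positive mass in $|k|>Lv$ for every $L$, and so $|m_n|^{1/n}\to\infty$. We have proved:

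\begin{result}
Let $K$ be admissible, with $V$ a Schwartz function. The expansion (\ref{gdw}) converges uniformly on $0\le\beta<\infty$ if and only if $K$ is reflectionless. Otherwise the maxima of its terms grow faster than any geometric sequence.
\end{result}

\subsection{A complex deformation of the zero mode}

Let $K$ be any admissible operator. Fix a positive integer $\sigma$, and take as a reference the P\"oschl--Teller operator $K_0+\tilde V$ with
\[
\tilde f=\sech^\sigma\frac{vx}{\sigma},\qquad
\tilde W=-\frac{\tilde f'}{\tilde f}=v\tanh\frac{vx}{\sigma},\qquad
\tilde V=-v^2\Big(1+\frac1\sigma\Big)\sech^2\frac{vx}{\sigma}.
\]
It is reflectionless, with zero mode $\tilde f$ and with $\kappa_j$ running over $v/\sigma,2v/\sigma,\dots,v$. Its heat trace $\tilde\Theta$ is thus given by (\ref{refl}); for $\sigma=1$ it is the error function in (\ref{gdw}). We denote its determinant by $\tilde a$. Its Jost solution $u_-$ is the elementary function
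\[
\tilde u=e^{\kappa x}\;{}_2F_1\Big(-\sigma,\sigma+1;1+\frac{\sigma\kappa}{v};\frac12+\frac12\tanh\frac{vx}{\sigma}\Big).
\]
We measure the distance from $K$ to the reference by
\begin{equation}
\chi=\log\frac{f}{\tilde f},\qquad H=\sup\chi-\inf\chi .
\label{chi}
\end{equation}
The zero mode is proportional to both Jost solutions with $\kappa=v$, so $W=-f'/f$ tends exponentially fast to $\pm v$ as $x\to\pm\infty$. Moreover $W'=W^2-v^2-V$. Hence $\chi'=\tilde W-W$ and $\chi''$ decay exponentially, and $H$ is \emph{always finite}. If $H=0$, then $K$ is the reference operator. Otherwise we put
\begin{equation}
b_0=\frac{\|\chi'\|_{L^1}}{H},\qquad b_1=\frac{\|\chi'\|_\infty}{H},\qquad b_2=\frac{\|\chi''\|_\infty}{H}.
\label{b}
\end{equation}

We interpolate between the zero modes. For $z\in\mathbb C$ let
\begin{equation}
\begin{split}
f_z&=\tilde f\,e^{z\chi},\qquad W_z=-f_z'/f_z=\tilde W-z\chi',\\
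V_z&=W_z^2-W_z'-v^2=\tilde V+z\,(\chi''-2\tilde W\chi')+z^2\chi'^2 .
\end{split}
\label{family}
\end{equation}
Then $(K_0+V_z)f_z=0$ for all $z$. The values $z=0$ and $z=1$ give the reference operator and $K$, and $K_0+V_z$ is admissible for all real $z$. The Jost solutions and the determinant $a_z$ are entire in $z$, since their Volterra series converge locally uniformly. The first formula in (\ref{laplace}) therefore holds for complex $z$ wherever $a_z\ne0$.

The basic estimate concerns the region
\begin{equation}
\mu\ne0,\qquad\vartheta:=H\,|\im z|+\tfrac12|\arg\mu|<\frac\pi2 .
\label{region}
\end{equation}
Set $\rho=f_z^2$ and $\psi_\pm=u_\pm/f_z$, so that $(\rho\psi_\pm')'=\mu\rho\psi_\pm$. We multiply by the complex conjugate $\psi_\pm^*$ and integrate from the end at which $u_\pm$ decays:
\begin{align*}
\rho\,\psi_-'\psi_-^*(x)&=\int_{-\infty}^x\rho\,\big(|\psi_-'|^2+\mu|\psi_-|^2\big),\\
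-\rho\,\psi_+'\psi_+^*(x)&=\int_x^{\infty}\rho\,\big(|\psi_+'|^2+\mu|\psi_+|^2\big).
\end{align*}
The argument of $\rho$ is $2\chi\im z$, which ranges over an interval of length $2H|\im z|$. Both integrands thus take their values in one closed sector of opening $2\vartheta<\pi$, and neither vanishes identically. So both integrals are non-zero points of that sector. It follows that $\psi_\pm$ have no zeros, and that
\[
Y_-=\rho\,\frac{\psi_-'}{\psi_-},\qquad Y_+=-\rho\,\frac{\psi_+'}{\psi_+}
\]
are non-zero points of the same sector. Projection on its bisector gives
\begin{equation}
|Y_-+Y_+|\ge\big(|Y_-|+|Y_+|\big)\cos\vartheta>0 .
\label{bisector}
\end{equation}
In particular $2\kappa a_z=\psi_-\psi_+(Y_-+Y_+)\neq0$, and $\log(a_z/\tilde a)$ is holomorphic in the region (\ref{region}). From $g=\rho\psi_-\psi_+/(2\kappa a_z)$ and (\ref{bisector}) we obtain
\begin{equation}
\tau:=g'+2W_z\,g=\frac{Y_--Y_+}{Y_-+Y_+},\qquad|\tau|\le\frac1{\cos\vartheta}.
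\label{tau}
\end{equation}
Finally $\partial_zV_z=\chi''-2W_z\chi'$. An integration by parts in (\ref{laplace}) leads to
\begin{equation}
\partial_z\log a_z=-\langle\chi'\tau\rangle,\qquad
|\partial_z\log a_z|\le\frac{b_0H}{\cos\vartheta}.
\label{key}
\end{equation}
This bound depends neither on $\re z$ nor on $|\mu|$. In particular it survives the limit $\mu\to0$, where $\log a_z$ itself is singular because of the zero mode.

The Taylor coefficients of $\log a_z$ obey a recurrence. The function $y=\psi_-'/\psi_-=u_-'/u_-+W_z$ satisfies
\[
y'+y^2-2W_z\,y=\mu,\qquad y(-\infty)=\kappa-v ,
\]
and (\ref{a}) gives $\log a_z=\langle y-W_z-\kappa\rangle$. The limits at $x=\pm\infty$ are locally uniform in $z$, so we may insert $y=\sum y_kz^k$ and compare powers. Starting from $y_0=\tilde u'/\tilde u+\tilde W$, this yields
\begin{equation}
y_k(x)=-\frac1{\tilde u(x)^2}\int_{-\infty}^x\tilde u^2\Big(2\chi'y_{k-1}+\sum_{j=1}^{k-1}y_jy_{k-j}\Big),
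\label{rec}
\end{equation}
\begin{equation}
\log\frac{a_z}{\tilde a}=\sum_{k\ge1}L_k(\mu)\,z^k,\qquad L_k(\mu)=\langle y_k+\delta_{k1}\chi'\rangle ,
\label{L}
\end{equation}
for small $z$. Each order is obtained by quadratures, and the only input is the zero mode.

\subsection{The uniformly convergent expansion}

For $\frac\pi2<\gamma<\pi$, let $\mathcal C_\gamma$ be the contour that comes in to the origin along $\arg\mu=-\gamma$ and leaves along $\arg\mu=\gamma$. For real $z$ the function $\log(a_z/\tilde a)$ is bounded in $|\arg\mu|\le\gamma$, by (\ref{key}), and it vanishes at infinity. We may therefore invert the Laplace transform (\ref{laplace}) and move the contour to $\mathcal C_\gamma$. The heat trace of $K_0+V_z$ becomes
\begin{equation}
\Theta_z(\beta)=\tilde\Theta(\beta)-\frac{\beta}{2\pi i}\int_{\mathcal C_\gamma}e^{\beta\mu}\log\frac{a_z(\mu)}{\tilde a(\mu)}\,d\mu .
\label{contour}
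\end{equation}
Taking $\gamma$ close to $\pi/2$, we see from (\ref{key}) that this formula continues $\Theta_z$ holomorphically to the strip $2H|\im z|<\pi/2$.

Write $2H|\im z|=\frac\pi2-\epsilon$ and choose $\gamma=\frac\pi2+\frac\epsilon2$, so that $\vartheta=\frac\pi2-\frac\epsilon4$ on the contour. Since $\beta\int_{\mathcal C_\gamma}|e^{\beta\mu}||d\mu|=2/|\cos\gamma|$, we get for all $\beta$
\begin{equation}
|\partial_z\Theta_z(\beta)|\le\frac{b_0H}{\pi\sin\frac\epsilon2\,\sin\frac\epsilon4}
\le\frac{8\,b_0H}{\pi\sin^2\epsilon}=\frac{8\,b_0H}{\pi\cos^2(2H\im z)} .
\label{heatbound}
\end{equation}
The point $z=1$ lies in the strip however large $H$ is. To reach it we use the map
\begin{equation}
t(w)=\log\frac{1+w}{1-w},\qquad t'(w)=\frac{2}{1-w^2},\qquad\cos(\im t)=\frac{1-|w|^2}{|1-w^2|},
\label{map}
\end{equation}
which sends the unit disc onto $|\im t|<\pi/2$. Define rational numbers $t_{nk}$ by $t(w)^k=\sum_nt_{nk}w^n$. The substitution $z=t(w)/2H$ gives $\Theta_z=\tilde\Theta+\sum_{n\ge1}h_n(\beta)w^n$ for $|w|<1$, where
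\begin{equation}
h_n(\beta)=-\frac{\beta}{2\pi i}\sum_{k=1}^n\frac{t_{nk}}{(2H)^k}\int_{\mathcal C_\gamma}e^{\beta\mu}L_k(\mu)\,d\mu .
\label{hn}
\end{equation}
The value $z=1$ corresponds to $w=\tanh H$.

By (\ref{heatbound}) and (\ref{map}),
\[
|\partial_w\Theta_z|\le\frac{8b_0}{\pi}\,\frac{|1-w^2|}{(1-|w|^2)^2}.
\]
The mean of $|1-w^2|$ on a circle $|w|=r<1$ is at most $4/\pi$, its mean on the unit circle. We apply Cauchy's formula with $r^2=(n-1)/(n+3)$, for which $r^{1-n}\le e^2$:
\begin{equation}
|h_n(\beta)|\le\frac{32\,b_0}{\pi^2\,n\,r^{n-1}(1-r^2)^2}\le\frac{2e^2b_0}{\pi^2}\,\frac{(n+3)^2}{n}\le\frac32\,b_0\,(n+15).
\label{hnbound}
\end{equation}
For real $z$, the difference $\Theta_z-\tilde\Theta$ tends to zero both as $\beta\to0$ and as $\beta\to\infty$. By (\ref{heatbound}) and Vitali's theorem it does so locally uniformly in the strip, so every $h_n$ vanishes in both limits. Summing (\ref{hnbound}) over $n>N$ we arrive at:

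\begin{result}
Let $K$ be admissible and $p=\tanh H<1$. For every $N\ge0$,
\begin{equation}
\sup_{\beta>0}\Big|\Theta(\beta)-\tilde\Theta(\beta)-\sum_{n=1}^Nh_n(\beta)\,p^n\Big|
\le\frac{3\,b_0\,(N+16)}{2\,(1-p)^2}\;p^{N+1}.
\label{res2}
\end{equation}
Every partial sum has the exact limits $0$ at $\beta=0$ and $1$ at $\beta=\infty$.
\end{result}

\section{A physical application: one-loop kink mass shifts with error bounds}

\subsection{Kinks and their fluctuation operators}

Take a scalar field in $1+1$ dimensions with dimensionless Lagrangian $\frac12\partial_\nu\phi\,\partial^\nu\phi-U(\phi)$, where $U\ge0$ is of class $C^3$. Let $\phi^-<\phi^+$ be consecutive zeros of $U$ with $U''(\phi^\pm)=v^2>0$. The kink that joins them solves $\phi_K'=\sqrt{2U(\phi_K)}$ and approaches the vacua exponentially fast. Its fluctuation operator has the form (\ref{K}), with
\[
V=U''(\phi_K)-v^2,\qquad f=\phi_K'>0 .
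\]
This operator is admissible, and $V$ is a Schwartz function if $U$ is smooth.

We adopt the renormalization of \cite{AG13} and omit the overall unit, called $\hbar\gamma_d^2$ there. The mass shift $\Delta E$ is the value at $s=-\frac12$ of
\[
\frac1{2\Gamma(s)}\int_0^\infty d\beta\,\beta^{s-1}\Big[\Theta(\beta)+\langle V\rangle\sqrt{\frac{\beta}{4\pi}}\,e^{-\beta v^2}\Big],
\]
where the second term is the mass counter-term. It cancels the first order of the Dyson series for $\Theta$. The bracket is therefore $O(\beta^{3/2})$ at the origin, and since it is bounded the integral converges absolutely at $s=-\frac12$. Inserting $\beta^{-1/2}=\frac2{\sqrt\pi}\int_0^\infty e^{-\beta\omega^2}d\omega$ and using (\ref{laplace}), we recover the known representation \cite{Bordag,GQW}
\begin{equation}
\Delta E=\frac1{2\pi}\int_0^\infty\Big[\log a(\omega^2)-\frac{\langle V\rangle}{2\kappa}\Big]d\omega,\qquad\kappa=\sqrt{\omega^2+v^2}.
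\label{E}
\end{equation}

\subsection{Divergence of the modified GDW mass formula}

By (\ref{mn}), the series proposed for $\Delta E$ in \cite{AG12,AG13} is
\begin{equation}
-\frac v\pi-\frac1{8\pi}\sum_{n\ge2}c_nv^{2-2n}\,\Gamma(n-1)
=-\frac v\pi-\frac{v}{4\sqrt\pi}\sum_{n\ge2}\frac{\Gamma(n-1)}{\Gamma(n-\frac12)}\,m_n .
\label{old}
\end{equation}
If $\eta\not\equiv0$, its terms are unbounded. If $\eta\equiv0$, the integrand of (\ref{E}) is
\[
\log\frac{\kappa-v}{\kappa+v}+\frac{2v}{\kappa}-\sum_{n\ge2}m_n\Big(\frac v\kappa\Big)^{2n-1},\qquad m_n\ge0,
\]
and integration term by term gives exactly (\ref{old}).

There is a simple test for reflection. A reflectionless potential has the form $V=-2(\log D)''$, where $D$ is a finite sum of exponentials \cite{KM,DT}. It is therefore meromorphic in $\mathbb C$, and near each pole $x_*$
\begin{equation}
V(x)=\frac{2m}{(x-x_*)^2}+O(1),\qquad m\in\{1,2,\dots\}.
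\label{pole}
\end{equation}
Suppose that $U$ is a polynomial, necessarily of degree $d\ge4$, and that $K$ is reflectionless. Continue $x(\phi)=\int d\phi/\sqrt{2U}$ along a complex path that avoids the zeros of $U$ and ends by running to $+\infty$ on the real axis. The identity $V(x(\phi))=U''(\phi)-v^2$ persists along the path, and $x(\phi)$ tends to a finite point $x_*$. If $U\sim A\phi^d$, then
\[
(x-x_*)^2\sim\frac{2\,\phi^{2-d}}{A\,(d-2)^2},\qquad(x-x_*)^2\,V\to\frac{2d(d-1)}{(d-2)^2}.
\]
By (\ref{pole}), $(d-2)^2$ divides $d(d-1)$. Being coprime to $d-1$, it divides $d$, and this forces $d=4$. The quartic case is the $\phi^4$ model, whose operator is the reference with $\sigma=2$. In sum:

\begin{result}
For smooth $U$, the series (\ref{old}) converges if and only if $K$ is reflectionless, and its sum is then $\Delta E$. Among polynomial potentials $U$ this happens only for the $\phi^4$ model.
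\end{result}

\subsection{A geometrically convergent mass formula}

Let $\Delta E_z$ be the integral (\ref{E}) for the potential $V_z$. Now $\mu=\omega^2$ is positive, so (\ref{region}) allows the wider strip $\vartheta=H|\im z|<\pi/2$. From (\ref{key}) and $\partial_z\langle V_z\rangle=-2\langle W_z\chi'\rangle$,
\begin{equation}
\partial_z\Big[\log a_z-\frac{\langle V_z\rangle}{2\kappa}\Big]=-\Big\langle\chi'\Big(\tau-\frac{W_z}{\kappa}\Big)\Big\rangle .
\label{dE}
\end{equation}
For $H|z|\le s$, formula (\ref{family}) gives $|W_z|\le M$ and $|V_z|\le M^2$, where
\begin{equation}
M=M(s)=\sqrt{(v+b_1s)^2+b_2s+v^2/\sigma}\;.
\label{M}
\end{equation}
We estimate (\ref{dE}) separately below and above $\omega=M$.

For $\omega\le M$ we use (\ref{tau}), which gives $|\tau-W_z/\kappa|\le1/\cos\vartheta+M/\kappa$. The integral of this bound over $0<\omega<M$ is $M/\cos\vartheta+M\arcsinh(M/v)$.

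For $\omega>M$ we expand $g$ in its Born series, built from $G_0(x,x')=e^{-\kappa|x-x'|}/2\kappa$. Each term is dominated by the corresponding term for the constant potential $-M^2$. A derivative in $x$ acts only on the two outer factors $G_0$, and $|\partial_xG_0|=\kappa G_0$. Thus
\[
\Big|g-\frac1{2\kappa}\Big|\le\frac1{2\sqrt{\kappa^2-M^2}}-\frac1{2\kappa},\qquad
|g'|\le2\kappa\Big(\frac1{2\sqrt{\kappa^2-M^2}}-\frac1{2\kappa}\Big).
\]
Since $\tau-W_z/\kappa=g'+2W_z(g-1/2\kappa)$, it follows that
\[
\Big|\tau-\frac{W_z}{\kappa}\Big|\le\Big(1+\frac M\kappa\Big)\Big(\frac1{\sqrt{1-M^2/\kappa^2}}-1\Big).
\]
The right side decreases with $\kappa$, so we may replace $\kappa$ by $\omega$. Its integral over $\omega>M$ is then $M(1+\log2)$.

These bounds are integrable in $\omega$, locally uniformly in $z$. Hence $\Delta E_z$ is holomorphic in the strip, and
\begin{equation}
|\partial_z\Delta E_z|\le\frac{b_0H}{2\pi\cos\vartheta}\,M\Big(3+\arcsinh\frac Mv\Big).
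\label{Ebound}
\end{equation}
We now substitute $z=t(w)/H$, so that $z=1$ corresponds to $w=\tanh(H/2)$. For $|w|<1$ we have $\Delta E_z=\sum_{n\ge0}e_nw^n$, with
\begin{align}
e_0&=-\frac v\pi\sum_{j=1}^\sigma\Big[\frac j\sigma-\sqrt{1-\frac{j^2}{\sigma^2}}\,\arcsin\frac j\sigma\Big],\label{e0}\\
e_n&=\frac1{2\pi}\sum_{k=1}^n\frac{t_{nk}}{H^k}\int_0^\infty\Big[L_k(\omega^2)-\frac{\nu_k}{2\kappa}\Big]d\omega\qquad(n\ge1).\label{en}
\end{align}
Here $\nu_1=-2\langle\tilde W\chi'\rangle$, $\nu_2=\langle\chi'^2\rangle$, and $\nu_k=0$ for $k\ge3$. Equation (\ref{e0}) is the formula of \cite{CCG} for the reference operator.

By (\ref{map}) and (\ref{Ebound}),
\[
|\partial_w\Delta E_z|\le\frac{b_0\,M\,\big(3+\arcsinh(M/v)\big)}{\pi\,(1-|w|^2)} .
\]
For $n\ge2$ we apply Cauchy's estimate on the circle $r^2=(n-1)/(n+1)$. There $H|z|\le t(r)=\log(n+\sqrt{n^2-1})\le\log2n$, and
\[
\frac1{n\,r^{n-1}(1-r^2)}=\frac12\Big(1+\frac1n\Big)^{\frac{n+1}2}\Big(1-\frac1n\Big)^{-\frac{n-1}2}\le\frac e2 .
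\]
The last step uses $(1+x)\log(1+x)-(1-x)\log(1-x)\le2x$ at $x=1/n$. Consequently
\begin{equation}
|e_n|\le B_n:=\frac{e\,b_0}{2\pi}\,M_n\Big(3+\arcsinh\frac{M_n}{v}\Big),\qquad M_n=M(\log2n).
\label{Bn}
\end{equation}
To sum the tail, note that $d\log M/d\log s\le1$ and $d\log B/d\log M\le\frac43$, while $s=\log2n$ has $d\log s/d\log n<\frac34$ for $n\ge2$. So $B_n/n$ decreases, and $B_{N+1+j}\le(1+j)B_{N+1}$. This proves our main formula:

\begin{result}
Let $K$ be admissible, for instance the fluctuation operator of any kink of Section 3.1, and let $q=\tanh(H/2)<1$. Then $\Delta E=\sum_{n\ge0}e_nq^n$, and for every $N\ge1$
\begin{equation}
\Big|\Delta E-\sum_{n=0}^Ne_n\,q^n\Big|\le\frac{B_{N+1}}{(1-q)^2}\;q^{N+1}.
\label{res4}
\end{equation}
The explicit constants (\ref{Bn}) grow only as $O(\log n\,\log\log n)$.
\end{result}

No smallness or analyticity of the potential has been assumed. Every choice of $\sigma$, and of the origin of $x$, gives a convergent series, and this freedom can be used to reduce $H$.

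\subsection{Several fields and several zero modes}

The deformation (\ref{family}) needs a scalar ground state. For the matrix operators of \cite{AG14} we use a cruder argument: we lift the zero modes and apply Euler summation to the Born and Dyson series. Convergence is still geometric, but the rate now involves the spectral gap.

Let $K_0=-d^2/dx^2+\mathrm{diag}(v_1^2,\dots,v_m^2)$ and $v=\min v_i>0$. Let $V$ be a real symmetric matrix function, continuous and exponentially decaying, with $K=K_0+V\ge0$. The essential spectrum starts at $v^2$. Hence the orthogonal projector $\Pi$ on the zero modes has finite rank $n_0$, and $K+v^2\Pi\ge\lambda$ for some $\lambda>0$. Define
\[
X=V+v^2\Pi,\qquad\alpha=1+\frac{\|V\|_\infty}{v^2},\qquad\xi=\frac{\lambda}{\lambda+\alpha v^2},\qquad\varrho=1-\frac{\xi}{\alpha+1}<1 .
\]
Put $G=(K_0+\omega^2)^{-1}$ and $Q_\omega=G^{1/2}XG^{1/2}$, a self-adjoint trace class operator. We have $\|X\|\le\alpha v^2$, and therefore $K_0+\omega^2\le\xi^{-1}(K_0+X+\omega^2)$. These inequalities give
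\begin{equation}
\xi-1\le Q_\omega\le\alpha\qquad(\omega\ge0).
\label{Q}
\end{equation}

The mass shift is (\ref{E}) with $\Tr(GV)$ in place of $\langle V\rangle/2\kappa$. The determinant factorizes as $a=[\omega^2/(\omega^2+v^2)]^{n_0}\det(1+Q_\omega)$, so that
\[
\Delta E=d_0+\frac1{2\pi}\int_0^\infty\Tr\big[\log(1+Q_\omega)-Q_\omega\big]d\omega,\qquad
d_0=-\frac{n_0v}{2}+\frac{v^2}{4}\Tr\big(\Pi K_0^{-1/2}\big).
\]
On the interval $\xi-1\le x\le\alpha$, expansion of the logarithm around $x=\alpha$ gives
\[
\log(1+x)-x=-\sum_{n\ge2}P_n(x),\qquad P_n(x)=\frac{(\alpha-x)^n-\alpha^n+n\alpha^{n-1}x}{n\,(\alpha+1)^n}.
\]
By Taylor's theorem, on the same interval
\begin{equation}
0\le P_n(x)\le\frac{(n-1)\,\varrho^{\,n-2}}{2(\alpha+1)^2}\,x^2 .
\label{Pn}
\end{equation}
We set
\[
d_n=\frac1{2\pi}\int_0^\infty\Tr P_n(Q_\omega)\,d\omega\quad(n\ge2),\qquad J=\frac1{2\pi}\int_0^\infty\Tr Q_\omega^2\,d\omega .
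\]
The number $J$ is finite, because $\Tr Q_\omega^2$ is bounded and is $O(\omega^{-3})$ at infinity. Thus $d_n\ge0$, and (\ref{Pn}) gives $\sum_{n>N}d_n\le JN\varrho^{N-1}/2\xi^2$.

For the heat trace, write
\[
\Theta=n_0(1-e^{-\beta v^2})+\Xi_1,\qquad\Xi_z=\Tr\big(S_z(\beta)-S_0(\beta)\big),\qquad S_z(\beta)=e^{-\beta(K_0+zX)} .
\]
The Dyson series shows that $\Xi_z$ is entire in $z$. Let $z$ range over a compact subset of the strip $-1/\alpha<\re z<1/(1-\xi)$. By (\ref{Q}) at $\omega=0$, we have $K_0+(\re z)X\ge c$ for some $c>0$, and so $\|S_z(\beta)\|\le e^{-c\beta}$. Using the factors $|V|^{1/2}$ and $v\Pi$, write $X=X_1X_2$ with bounded $X_1,X_2$ such that $S_0(\beta)X_1$ and $X_2S_0(\beta)$ have Hilbert--Schmidt norms $O(\beta^{-1/4})$. Duhamel's formula transfers these bounds to $S_z$ for $\beta\le1$. The semigroup property extends them to all $\beta$, with an extra factor $e^{-c\beta/2}$. Therefore
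\[
|\partial_z\Xi_z|=\beta\,\big|\Tr\,X_2S_z(\beta/2)\,S_z(\beta/2)X_1\big|\le C\beta^{1/2}e^{-c\beta/2},
\]
which is bounded in $\beta$.

The map $z=w/[\alpha(1-w)]$ sends the disc $|w|<\alpha/(\alpha+1-\xi)$ into the strip. The point $z=1$ comes from $w=\alpha/(\alpha+1)$, which is $\varrho$ times the radius of that disc. Writing $\Xi_z=\sum_{n\ge1}k_n(\beta)w^n$ and applying Cauchy's estimate, we conclude:

\begin{result}
For any number of fields and of zero modes, and for every $N\ge1$,
\[
0\le\Big(d_0-\sum_{n=2}^Nd_n\Big)-\Delta E\le\frac{JN}{2\xi^2}\,\varrho^{N-1}.
\]
Moreover, for every $\varrho'>\varrho$,
\[
\sup_{\beta>0}\Big|\Theta(\beta)-n_0(1-e^{-\beta v^2})-\sum_{n=1}^Nk_n(\beta)\Big(\frac{\alpha}{\alpha+1}\Big)^n\Big|=O(\varrho'^{\,N}).
\]
\end{result}

Both $d_n$ and $k_n$ are finite combinations of one-loop graphs with free propagators and at most $n$ insertions of $X$. They require only $V$ and the zero modes; the gap $\lambda$ enters the error bounds alone.

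\subsection{An example: the $\sinh^4\phi$ kink revisited}

For $U=\frac14(\sinh^2\phi-1)^2$ one has $v=2$ and, up to normalization, $f=1/F$ with $F=3+\cosh2x$ \cite{AG13}. Thus
\[
V+4=\frac{f''}{f}=2\Big(\frac{F'}{F}\Big)^2-\frac{F''}{F}.
\]
At a complex point $x_*$ with $\cosh2x_*=-3$ the function $F$ has a simple zero, and $V$ has residue $F''(x_*)/F'(x_*)=-6/\sinh2x_*\ne0$. This contradicts (\ref{pole}), so $K$ is not reflectionless and the series (\ref{old}) diverges. The estimate $-0.734572$ of \cite{AG13} is the truncation at order eight of a divergent series. It may well be accurate, but it cannot be refined indefinitely by adding terms.

For the new expansions we choose $\sigma=3$. With $S=\sech(2x/3)$ and $T=\tanh(2x/3)$, the triple angle formula gives
\[
\chi=-\log P,\qquad P=4-3S^2+3S^3 .
\]
On each half line, $P$ decreases from $4$ to its minimum $32/9$, reached at $S=2/3$, and then increases back to $4$. Hence
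\[
H=\log\frac98,\qquad b_0=4,\qquad q=\frac1{17},\qquad p=\frac{17}{145}.
\]
The derivatives of $P$ with respect to $x$ are
\[
P'=2S^2(2-3S)\,T,\qquad P''=\tfrac43\big[(9S-4)S^2T^2+(2-3S)S^4\big].
\]
From $S|T|\le\frac12$ and $S|2-3S|\le1$ we get $|P'|\le1$ and $|P''|\le3$. Therefore $|\chi'|\le\frac9{32}$ and $|\chi''|\le\frac{27}{32}+(\frac9{32})^2$, which give $b_1\le2.4$ and $b_2\le8$.

The leading term (\ref{e0}) is
\[
e_0=-\frac2\pi\Big(2-\frac{\sqrt5}{3}\arcsin\frac23-\frac{\sqrt8}{3}\arcsin\frac13\Big)\approx-0.7230 .
\]
Take $N=8$, the truncation order of \cite{AG13}. Then $\log18<2.9$, $M_9<10.3$ and $B_9<100$, and the bounds (\ref{res4}) and (\ref{res2}) become
\[
\Big|\Delta E-\sum_{n=0}^8\frac{e_n}{17^n}\Big|<10^{-9},\qquad
\sup_{\beta>0}\Big|\Theta-\tilde\Theta-\sum_{n=1}^8h_n\Big(\frac{17}{145}\Big)^n\Big|<10^{-6}.
\]
These are bounds on the truncation error, known before any coefficient is computed. The quadratures (\ref{rec}), (\ref{hn}) and (\ref{en}) have not been evaluated numerically here.

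\end{document}
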